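\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Subproduct systems with irreducible quantum symmetry}
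\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a structure theory for all subproduct systems whose fibers are irreducible representations of a compact quantum group, with no assumption on the quantum group. Their defining ideals are finitely generated, and their invariant submodules satisfy a noncommutative form of Arveson's essential normality conjecture. The Toeplitz and Cuntz--Pimsner algebras are nuclear, and we give complete sets of relations and an equivariant uniqueness theorem. The associated spin chain has a spectral gap exactly when the quantum dimensions of the fibers grow purely exponentially. For quantum groups of Kac type, the systems generated by a highest weight vector cannot have intermediate growth. Everything rests on an estimate of angles between subspaces in terms of quantum dimensions alone.
\end{abstract}


\maketitle

\section*{Introduction}

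A homogeneous ideal in the algebra of noncommutative polynomials determines a subproduct system $\HH=(H_n)_{n\ge0}$, a row contraction $(S_1,\dots,S_m)$ on $\bigoplus_nH_n$, the Toeplitz algebra $\TT_\HH=C^*(S_1,\dots,S_m)$ and its quotient $\OO_\HH$ by the compacts~\cite{SS,Vi}. For commuting variables the quotient is commutative. This is Arveson's conjecture, proved recently by Bruce and Dor-On~\cite{BD} and by Ding, Fang and Tang~\cite{DFT}. For noncommuting variables the corresponding problem is to understand the products $S_i^*S_j$, about which the defining ideal says nothing directly.

Andersson~\cite{An} proposed to approach this problem through compact quantum groups and to view the gauge-invariant part of $\OO_\HH$ as a limit of the matrix algebras $B(H_n)$. This has been carried out for particular families. Habbestad and Neshveyev~\cite{HN1,HN2}, following work of Arici and Kaad~\cite{AK}, treated the Temperley--Lieb systems. Their proofs of nuclearity and of completeness of the relations depend on Wenzl's recursion and on monoidal equivalence with $SU_q(2)$ or $U_q(2)$. Bhattacharjee, Giselsson and Neshveyev~\cite{BGN} considered the highest weight modules~$V_{n\lambda}$ over $q$-deformed semisimple groups. They identified $\OO_\HH$ assuming a conjecture on the asymptotics of Clebsch--Gordan coefficients, which they verified for $SU(n)$ when $\lambda$ is regular or a multiple of the first fundamental weight.

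These families have one feature in common: a compact quantum group $G$ acts irreducibly on every~$H_n$. We show that this feature alone is sufficient. We need no coamenability, no exactness and no knowledge of the fusion rules of $G$. Let $f_n$ be the projection of $H_1^{\otimes n}$ onto $H_n$ and let $d_n$ be the quantum dimension of $H_n$. Our basic estimate says that, for all $0\le k\le n$,
$$
\frac1{d_1}\Big(\frac{d_{k+1}}{d_k}-\frac{d_{n+1}}{d_n}\Big)
\le\|(f_{k+1}\otimes1)(1\otimes f_n)-f_{n+1}\|^2
\le d_1\Big(\frac{d_{k+1}}{d_k}-\frac{d_{n+1}}{d_n}\Big).
$$
The second inequality forces the ratios $d_{n+1}/d_n$ to decrease. They therefore converge, so the norm in the middle is small for large $k$, uniformly in $n$. For the Jones--Wenzl projections, estimates of this type were obtained by Vaes and Vergnioux~\cite{VV} by explicit computation. Our proof compares the norm of a positive operator with its categorical trace. Ordinary traces of positive defect operators were used in a similar spirit by Guo and Wang~\cite{GW} for commuting tuples in low dimensions.

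\smallskip

Section~\ref{sec:irr} introduces the class of systems that we study. It is large: for any compact quantum group, an irreducible representation with a simple extreme weight generates such a system (Proposition~\ref{prop:hw}).

\smallskip

In Section~\ref{sec:modules} we prove the basic estimate, in a form that applies to every invariant submodule of a Fock module of finite multiplicity. Such a submodule is finitely generated and essentially reducing, and its projection is a matrix over $\TT_\HH$ (Theorem~\ref{thm:modules}). It follows that $\HH$ is defined by finitely many polynomials, and that the operators $S_i^*$ commute with the right creation operators modulo the compacts (Theorem~\ref{thm:Arveson}). For commuting variables the last property is essential normality. For Temperley--Lieb systems it underlies the duality theorem of~\cite{AGN}.

\smallskip

Section~\ref{sec:algebras} is devoted to the C$^*$-algebras. They are nuclear (Theorem~\ref{thm:nuclear}), and they are presented by the obvious relations together with a norm convergent normal ordering formula for $S_i^*S_j$ (Theorem~\ref{thm:relations}). The action of $G\times\T$ on $\OO_\HH$ is reduced and ergodic (Theorem~\ref{thm:ergodic}). As one application, the Cuntz--Pimsner algebras of the systems of~\cite{BGN} are identified unconditionally (Example~\ref{ex:Cartan}).

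\smallskip

In Section~\ref{sec:growth} we turn to the asymptotics of $d_n$. Put $r=\lim_nd_{n+1}/d_n$. The spin chain with ground spaces $H_n$ is gapped if and only if $d_n=O(r^n)$ (Theorem~\ref{thm:gap}). We also bound $d_n/r^n$ by a power of $n$ for a class of highest weight systems (Theorem~\ref{thm:growth}). In particular, for $G$ of Kac type every highest weight system has either exponential or polynomial growth, and in the second case the commutators decay like $1/n$, as in the Arveson--Douglas theorem (Corollary~\ref{cor:Kac}).

\smallskip

We do not know whether the last result holds without a highest weight vector. We also do not compute $K$-theory. The $KK$-equivalence between $\TT_\HH$ and $\C$ proved in~\cite{HN2} does not hold in our generality (Remark~\ref{rem:K}).

\bigskip

\section{Quantum dimensions and irreducible subproduct systems}\label{sec:irr}

We use~\cite{NT} as a reference for compact quantum groups. Let $G$ be one, with Hopf $*$-algebra~$\C[G]$, reduced C$^*$-algebra $C(G)$ and Haar state $h$. Representations are unitary and, unless stated otherwise, finite dimensional. We write $\End(V)$ for the algebra of self-intertwiners of a representation~$V$ and $\iota$ for identity maps.

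We need the following facts about categorical traces~\cite[Sections~1.4, 1.7 and~2.2]{NT}. The space of each representation $V$ carries a positive invertible operator $Q_V$. These operators commute with intertwiners and satisfy $Q_{V\otimes W}=Q_V\otimes Q_W$. The unitaries $Q_V^{it}$ are obtained by applying to~$V$ a one-parameter group of $*$-characters of $\C[G]$. The formula
$$
\Tr_V(y)=\Tr(Q_Vy)=\Tr(Q_V^{-1}y)
$$
defines a faithful positive trace on $\End(V)$. The quantum dimension $d(V)=\Tr_V(1)$ is additive and multiplicative, and $d(\bar V)=d(V)\ge\dim V$. The partial traces
$$
\Tr(Q_V\,\cdot)\otimes\iota\colon\End(V\otimes W)\to\End(W),\qquad
\iota\otimes\Tr(Q_V^{-1}\,\cdot)\colon\End(W\otimes V)\to\End(W)
$$
preserve the categorical traces. The quantum group is of Kac type if $Q_V=1$ for all $V$.

\begin{lemma}\label{lem:trace}
Assume $W$ is irreducible and $V\ne0$. Then every positive $y\in\End(V\otimes W)$ satisfies
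$$
\frac{\|y\|}{d(V)}\le\frac{\Tr_{V\otimes W}(y)}{d(W)}\le d(V)\|y\|.
$$
The same holds for $W\otimes V$.
\end{lemma}

\begin{proof}
The second inequality follows from $y\le\|y\|1$. For the first, take an irreducible subrepresentation $Z$ of the eigenspace of $y$ with eigenvalue $\|y\|$. By Frobenius reciprocity $W$ embeds into $\bar V\otimes Z$. Hence $\Tr_{V\otimes W}(y)\ge\|y\|d(Z)\ge\|y\|d(W)/d(V)$. The case of $W\otimes V$ is symmetric.
\end{proof}

All our subproduct systems are standard in the sense of~\cite{SS}. Thus $H=H_1$ is a Hilbert space with an orthonormal basis $\xi_1,\dots,\xi_m$, $H_0=\C$, and $H_n\subset H^{\otimes n}$ are subspaces such that $H_{k+l}\subset H_k\otimes H_l$. Equivalently, the spaces $I_n=H^{\otimes n}\ominus H_n$ are the components of an ideal $I$ in the tensor algebra of $H$. We regard the elements of $I$ as noncommutative polynomials in $\xi_1,\dots,\xi_m$. Let $f_n$ be the projection onto $H_n$. In expressions such as $f_k\otimes1$, the symbol $1$ stands for the identity on the remaining tensor factors.

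The left and right creation operators on $\F=\bigoplus_{n\ge0}H_n$ are
$$
S_i\zeta=f_{n+1}(\xi_i\otimes\zeta),\qquad R_i\zeta=f_{n+1}(\zeta\otimes\xi_i)\qquad(\zeta\in H_n).
$$
Their adjoints contract the first, respectively the last, tensor factor with $\xi_i$. The unital C$^*$-algebra $\TT_\HH$ generated by the $S_i$ contains $\K(\F)$ as the ideal generated by the vacuum projection $1-\sum_iS_iS_i^*$, and $\OO_\HH=\TT_\HH/\K(\F)$. We write $s_i$ for the image of $S_i$ in $\OO_\HH$. The grading of $\F$ defines the gauge action of $\T$ on both algebras.

\begin{definition}
Let $U=(u_{ij})_{i,j}$ be a representation of $G$ on $H$. We call $\HH$ \emph{$G$-irreducible} if every $H_n$ is a nonzero $U^{\otimes n}$-invariant subspace and the restriction $U_n$ of $U^{\otimes n}$ to $H_n$ is irreducible. We then put
$$
d_n=d(U_n),\qquad d=d_1,\qquad r_n=\frac{d_{n+1}}{d_n},\qquad Q=Q_U.
$$
\end{definition}

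\begin{example}\label{ex:basic}
The Temperley--Lieb systems are irreducible for the quantum groups $\tilde O^+_P$, with $d_n=[n+1]_q$, see~\cite[Section~2]{HN2}. The full product system is irreducible for the free unitary quantum groups. Any unitary fiber functor on $\Rep G$ transforms a $G$-irreducible system into an irreducible system for a monoidally equivalent quantum group. This preserves the numbers $d_n$, but it can change $\dim H_n$.
\end{example}

The construction of Cartan powers makes sense for any $G$.

\begin{proposition}\label{prop:hw}
Let $U$ be irreducible and let $(\chi_t)_{t\in\R}$ be a continuous one-parameter group of $*$-characters of $\C[G]$. Write $(\iota\otimes\chi_t)(U)=e^{itD}$, and assume that the smallest eigenvalue of $D$ is simple, with unit eigenvector $\xi$. Let $H_n\subset H^{\otimes n}$ be the smallest invariant subspace containing~$\xi^{\otimes n}$. Then $(H_n)_n$ is a $G$-irreducible subproduct system.
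\end{proposition}

\begin{proof}
The space $H_k\otimes H_l$ is invariant and contains $\xi^{\otimes(k+l)}$, so it contains $H_{k+l}$. A self-intertwiner $y$ of $U_n$ commutes with the group $(e^{itD})^{\otimes n}$, for which $\C\xi^{\otimes n}$ is a full weight space. So $y\xi^{\otimes n}=c\,\xi^{\otimes n}$ for a scalar $c$. The invariant subspace $\ker(y-c)$ then equals $H_n$.
\end{proof}

We call these \emph{highest weight systems}, with highest weight vector $\xi$. One can take $D=-\log Q$ whenever the largest eigenvalue of $Q$ is simple. For a $q$-deformed semisimple group and a suitable one-parameter subgroup of its maximal torus we get the Cartan systems $(V_{n\lambda})_n$ of~\cite{BGN}.

\begin{example}
Irreducible systems need not be quadratic. Fix $k\ge2$ and let $\C[G]$ be the crossed product of $\C[SU(2)^k]$ by the cyclic shift of the factors, implemented by a group-like unitary $g$ of order~$k$. Let $v$ be the fundamental representation of the first factor and $U=(v_{ij}g)_{i,j}$. The diagonally embedded maximal torus of $SU(2)$ defines a highest weight system. Its fiber $H_n\subset(\C^2)^{\otimes n}$ consists of the tensors that are symmetric in every pair of positions congruent modulo~$k$. The first relations occur in degree $k+1$.
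\end{example}

For the rest of the paper $\HH$ is a $G$-irreducible subproduct system.

\bigskip

\section{Invariant submodules}\label{sec:modules}

For a word $\alpha=\alpha_1\dots\alpha_k$ put $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_k}$ and $\xi_\alpha=\xi_{\alpha_1}\otimes\dots\otimes\xi_{\alpha_k}$. Define completely positive contractions
$$
\Phi_k\colon B(H^{\otimes k})\to\TT_\HH,\qquad\Phi_k(x)=\sum_{|\alpha|=|\beta|=k}x_{\alpha\beta}S_\alpha S_\beta^*.
$$
The operator $\Phi_k(x)$ acts on $H_n$ as $f_n(x\otimes1)f_n$ for $n\ge k$, and as zero for $n<k$. Let $\E_0$ be the closed linear span of the images of all the $\Phi_k$. It contains $B(H_n)\subset\K(\F)$ for every $n$, since $x=\Phi_n(x)-\Phi_{n+1}(x\otimes1)$ for $x\in B(H_n)$.

Let $V\ne0$ be a representation of $G$ on a space $K$. By an \emph{invariant submodule} of $K\otimes\F$ we mean a closed subspace $M=\bigoplus_nM_n$, invariant under the operators $1\otimes R_j$, such that each $M_n\subset K\otimes H_n$ is invariant under $V\otimes U_n$. Put $N_n=(K\otimes H_n)\ominus M_n$. Invariance of $M$ under the $1\otimes R_j$ is equivalent to
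\begin{equation}\label{eq:nested}
N_{n+1}\subset N_n\otimes H\qquad(n\ge0).
\end{equation}
Let $p_n\in\End(V\otimes U^{\otimes n})$ be the projection onto $N_n$, and put
$$
t_n=\frac{\Tr_{V\otimes U^{\otimes n}}(p_n)}{d_n},\qquad
y_{k,n}=(1_K\otimes f_n)(p_k\otimes1)(1_K\otimes f_n)-p_n\qquad(0\le k\le n).
$$

\begin{theorem}\label{thm:modules}
For every invariant submodule $M\subset K\otimes\F$, the sequence $(t_n)_n$ is nonincreasing and
\begin{equation}\label{eq:main}
d(V)^{-1}(t_k-t_n)\le\|y_{k,n}\|\le d(V)(t_k-t_n)\qquad(0\le k\le n).
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] $M$ is finitely generated;
\item[(ii)] the projection $P_M$ onto $M$ belongs to $B(K)\otimes\E_0$;
\item[(iii)] the commutators $[P_M,1\otimes R_j]$ are compact, and
$$
\big\|[P_M,1\otimes R_j]|_{K\otimes H_n}\big\|^2\le d(V)(t_n-t_{n+1}).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:nested} we have $p_n\le p_k\otimes1$. Since also $p_n\le1_K\otimes f_n$, the operator $y_{k,n}$ is a positive element of $\End(V\otimes U_n)$.

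The partial trace of $p_k$ over $V$ is an intertwiner supported on $H_k$. As $U_k$ is irreducible, it is a multiple of $f_k$, and comparing traces we find
\begin{equation}\label{eq:partial}
(\Tr(Q_V\,\cdot)\otimes\iota)(p_k)=t_kf_k.
\end{equation}
Consequently
$$
\Tr_{V\otimes U^{\otimes n}}\big((1_K\otimes f_n)(p_k\otimes1)(1_K\otimes f_n)\big)
=t_k\Tr_{U^{\otimes n}}\big(f_n(f_k\otimes1)f_n\big)=t_kd_n.
$$
So the trace of $y_{k,n}$ equals $(t_k-t_n)d_n$. This shows that $t_k\ge t_n$, and Lemma~\ref{lem:trace} with $W=U_n$ gives~\eqref{eq:main}. Being nonnegative, the sequence $(t_n)_n$ converges, and hence
\begin{equation}\label{eq:uniform}
\lim_{k\to\infty}\ \sup_{n\ge k}\|y_{k,n}\|=0.
\end{equation}

(i) Choose $k$ such that $\|y_{k,n}\|<1$ for all $n\ge k$. A vector in $(N_k\otimes H^{\otimes(n-k)})\cap(K\otimes H_n)$ orthogonal to $N_n$ is fixed by $y_{k,n}$, so it is zero. Thus
\begin{equation}\label{eq:intersection}
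N_n=(N_k\otimes H^{\otimes(n-k)})\cap(K\otimes H_n).
\end{equation}
Taking orthogonal complements in $K\otimes H_n$ we get $M_n=(1_K\otimes f_n)(M_k\otimes H^{\otimes(n-k)})$. Therefore $M$ is generated by $M_0,\dots,M_k$.

(ii) The operator $(\iota\otimes\Phi_k)(p_k)-(1-P_M)$ preserves the grading and acts on $K\otimes H_n$ as $y_{k,n}$ for $n\ge k$. Its components of degree less than $k$ lie in $B(K)\otimes\E_0$. By~\eqref{eq:uniform}, the distance from $1-P_M$ to $B(K)\otimes\E_0$ is zero.

(iii) The commutator equals $P_M(1\otimes R_j)(1-P_M)$. On $K\otimes H_n$ the square of its norm is at most $\|(1_K\otimes f_{n+1}-p_{n+1})(p_n\otimes1)\|^2=\|y_{n,n+1}\|$.
\end{proof}

For each $a\ge1$, the spaces $N_n=H_{n+a}\subset H^{\otimes a}\otimes H_n$ satisfy~\eqref{eq:nested}. The case $a=1$ gives the estimate stated in the introduction.

\begin{corollary}\label{cor:angle}
The sequence $(r_n)_n$ is nonincreasing and has a limit $r\ge1$. For $0\le k\le n$ we have, on $H^{\otimes(n+1)}$,
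\begin{equation}\label{eq:angle}
d^{-1}(r_k-r_n)\le\|(f_{k+1}\otimes1)(1\otimes f_n)-f_{n+1}\|^2\le d(r_k-r_n).
\end{equation}
The same bounds hold for $\|(1\otimes f_{k+1})(f_n\otimes1)-f_{n+1}\|^2$.
\end{corollary}

\begin{proof}
Take $V=U$ and $p_n=f_{n+1}$, so that $t_n=r_n$. If $x$ is the operator inside the norm in~\eqref{eq:angle}, then $x^*x=y_{k,n}$. We have $r\ge1$, since otherwise $d_n\to0$. For the last statement repeat the proof of~\eqref{eq:main} with the order of the tensor factors reversed, using the right partial trace.
\end{proof}

For later use we note what~\eqref{eq:partial} says in this case. If the basis is chosen so that $Q\xi_i=Q_i\xi_i$, then
\begin{equation}\label{eq:balanced}
\sum_{i=1}^mQ_i\|S_i\zeta\|^2=r_n\|\zeta\|^2\qquad(\zeta\in H_n).
\end{equation}

\begin{theorem}\label{thm:Arveson}
Let $\HH$ be a $G$-irreducible subproduct system.
\begin{enumerate}
\item[(i)] The ideal $I$ is finitely generated. More precisely, it is generated in degrees at most $b+1$ as soon as $d(r_b-r)<1$.
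\item[(ii)] The commutators $[S_i^*,R_j]$ are compact. For $n\ge1$, the norm $\varepsilon_n$ of $[S_i^*,R_j]|_{H_n}$ satisfies
$$
\varepsilon_n^2\le d(r_{n-1}-r_n)\qquad\text{and}\qquad\varepsilon_n\le d(r_{\lfloor(n-1)/2\rfloor}-r).
$$
In particular, $\sum_{n\ge1}\varepsilon_n^2\le d(d-r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $n\ge b$, identity~\eqref{eq:intersection} reads $H_{n+1}=(H_{b+1}\otimes H^{\otimes(n-b)})\cap(H\otimes H_n)$. Equivalently, $I_{n+1}=I_{b+1}\otimes H^{\otimes(n-b)}+H\otimes I_n$.

(ii) Put $f=f_{n+1}$ and $P_l=f_l\otimes f_{n+1-l}$ for $1\le l\le n$. For $\zeta\in H_n$, the vector $[S_i^*,R_j]\zeta$ is obtained from $(f-P_1P_n)(\zeta\otimes\xi_j)$ by contracting the first factor with $\xi_i$. So $\varepsilon_n\le\|P_nP_1-f\|$, and the first bound follows from~\eqref{eq:angle} with $k=n-1$.

Next, $P_lP_1=(f_l\otimes1)P_1$ and $P_nP_l=P_n(1\otimes f_{n+1-l})$. Hence $P_nP_lP_1=P_nP_1$, that is,
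$$
P_nP_1-f=(P_nP_l-f)(P_lP_1-f).
$$
By the two statements of Corollary~\ref{cor:angle}, the squares of the norms of these factors are at most $d(r_{n-l}-r)$ and $d(r_{l-1}-r)$. Taking $l=\lfloor(n+1)/2\rfloor$ gives the second bound.
\end{proof}

\bigskip

\section{Toeplitz and Cuntz--Pimsner algebras}\label{sec:algebras}

We first show that every element of $\TT_\HH$ can be normally ordered.

\begin{theorem}\label{thm:nuclear}
For every $G$-irreducible subproduct system, $\TT_\HH$ is the closed linear span of the operators $S_\alpha S_\beta^*$, and the C$^*$-algebras $\TT_\HH$ and $\OO_\HH$ are nuclear. If $x\in\TT_\HH$ is gauge-invariant, then $\|x|_{H_n}\|$ converges to the norm of the image of $x$ in $\OO_\HH$.
\end{theorem}

\begin{proof}
The closed linear span $\E$ of the $S_\alpha S_\beta^*$ is self-adjoint, and $S_i\E\subset\E$, $\E S_i^*\subset\E$. To see that it is an algebra, it is enough to check that $S_\alpha^*S_\beta\in\E$ for $|\alpha|\le|\beta|$.

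The matrix $(S_\alpha^*S_\beta)_{|\alpha|=|\beta|=a}$ is the projection of $H^{\otimes a}\otimes\F$ onto $\bigoplus_nH_{n+a}$. By Theorem~\ref{thm:modules}(ii), its entries lie in $\E_0$. If $c=|\beta|-|\alpha|>0$, then the range of $S_\alpha^*S_\beta$ lies in $\bigoplus_{n\ge c}H_n$, so
$$
S_\alpha^*S_\beta=\sum_{|\gamma|=c}S_\gamma(S_{\alpha\gamma}^*S_\beta)\in\sum_{|\gamma|=c}S_\gamma\E_0\subset\E.
$$
Thus $\E=\TT_\HH$. Averaging over the gauge action we get $\TT_\HH^\T=\E_0$.

Consider the unital completely positive maps
$$
\E_0\xrightarrow{\ \psi_k\ }\bigoplus_{n=0}^kB(H_n)\xrightarrow{\ \varphi_k\ }\E_0,\qquad
\psi_k(x)=(x|_{H_n})_{n=0}^k,\quad\varphi_k(x_0,\dots,x_k)=\sum_{n<k}x_n+\Phi_k(x_k).
$$
The composition $\varphi_k\psi_k$ fixes the image of $\Phi_l$ for all $l\le k$. So it converges pointwise to the identity, and $\E_0$ is nuclear. A C$^*$-algebra with an action of a compact group is nuclear if its fixed point algebra is~\cite[Theorem~4.5.2]{BO}. Hence $\TT_\HH$ is nuclear, and so is its quotient $\OO_\HH$.

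Finally, if $x$ is a finite sum of elements $\Phi_l(z)$, then $x|_{H_{n+1}}=f_{n+1}(x|_{H_n}\otimes1)f_{n+1}$ for large $n$. So the norms $\|x|_{H_n}\|$ are eventually nonincreasing. By density they converge for all $x\in\E_0$, and their limit is the essential norm of $x$.
\end{proof}

In other words, $\TT_\HH^\T$ is the algebra of sections of a continuous field over $\Z_+\cup\{\infty\}$ with fibers $B(H_n)$ and $\OO_\HH^\T$.

\smallskip

To describe the relations, define $y_k^{ij}\in B(H^{\otimes k})$ for $k\ge1$ by
$$
\sum_{i,j=1}^me_{ij}\otimes y_k^{ij}=(1\otimes f_k)(f_k\otimes1)(1\otimes f_k)-f_{k+1},
$$
where the $e_{ij}$ are the matrix units of $B(H)$. By~\eqref{eq:angle} we have $\|y_k^{ij}\|\le d(r_{k-1}-r_k)$, so $\sum_k\|y_k^{ij}\|<\infty$. For a row contraction $T=(T_1,\dots,T_m)$, let $\Phi_k^T$ be defined like $\Phi_k$, with $T$ in place of $S$. These maps are contractions, so the series in the next theorem converges absolutely.

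\begin{theorem}\label{thm:relations}
For every $G$-irreducible subproduct system, $\TT_\HH$ is the universal unital C$^*$-algebra generated by elements $T_1,\dots,T_m$ such that
$$
\sum_{i=1}^mT_iT_i^*\le1,\qquad P(T_1,\dots,T_m)=0\quad(P\in I),
$$
\begin{equation}\label{eq:Wick}
T_i^*T_j+\sum_{k=1}^\infty\Phi_k^T(y_k^{ij})=\delta_{ij}1\qquad(1\le i,j\le m).
\end{equation}
The algebra $\OO_\HH$ is obtained by requiring in addition that $\sum_iT_iT_i^*=1$.
\end{theorem}

\begin{proof}
We check~\eqref{eq:Wick} for $T=S$. The matrix $(S_i^*S_j)_{i,j}$ acts on $H\otimes H_n$ as $f_{n+1}$. The matrix $(\Phi_k(y_k^{ij}))_{i,j}$ acts on this space as zero for $k>n$, and as
$$
(1\otimes f_n)(f_k\otimes1-f_{k+1}\otimes1)(1\otimes f_n)
$$
for $1\le k\le n$. The sum over $k$ telescopes to $1\otimes f_n-f_{n+1}$, as required.

Conversely, assume that $T$ satisfies the relations on a Hilbert space $L$. We use Popescu's Poisson transform~\cite{Po}, see also~\cite[Section~8]{SS}. For $0<t<1$, the formula
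$$
W_t\eta=\sum_\alpha t^{|\alpha|}\,\xi_\alpha\otimes\Big(1-t^2\sum_iT_iT_i^*\Big)^{1/2}T_\alpha^*\eta
$$
defines an isometry. Its range lies in $\F\otimes L$ because $T$ annihilates $I$, and $(S_i^*\otimes1)W_t=tW_tT_i^*$. Let $\Theta\colon\TT_\HH\to B(L)$ be a point-weak cluster point of the maps $x\mapsto W_t^*(x\otimes1)W_t$ as $t\to1$. It is unital and completely positive, and $\Theta(S_\alpha S_\beta^*)=T_\alpha T_\beta^*$.

Both $S$ and $T$ satisfy~\eqref{eq:Wick}, so $\Theta(S_i^*S_i)=T_i^*T_i$. Since also $\Theta(S_iS_i^*)=T_iT_i^*$, every $S_i$ lies in the multiplicative domain of $\Theta$. Thus $\Theta$ is a $*$-homomorphism with $\Theta(S_i)=T_i$. The statement about $\OO_\HH$ follows, because $\K(\F)$ is the ideal generated by $1-\sum_iS_iS_i^*$.
\end{proof}

Recall from~\cite[Section~2]{HN1} that the unitary $U_\F=\bigoplus_nU_n\in M(\K(\F)\otimes C(G))$ implements an action of $G$ on $\TT_\HH$,
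$$
\delta(x)=U_\F(x\otimes1)U_\F^*,\qquad\delta(S_j)=\sum_iS_i\otimes u_{ij},
$$
which descends to $\OO_\HH$. An action $\delta$ is called reduced if it is injective. In this case the conditional expectation $E=(\iota\otimes h)\delta$ is faithful.

In the next theorem we assume that the $U_n$ are pairwise inequivalent. This can always be arranged by including the gauge action, that is, by passing to $G\times\T$. It is automatic when $(d_n)_n$ is unbounded, since then $r_n>1$ for all $n$ by Corollary~\ref{cor:angle}.

\begin{theorem}\label{thm:ergodic}
Assume that the representations $U_n$ are pairwise inequivalent. Then the action of~$G$ on $\OO_\HH$ is reduced and ergodic. Consequently, every nonzero equivariant $*$-homomorphism from $\OO_\HH$ into a $G$-C$^*$-algebra is injective.
\end{theorem}

\begin{proof}
As $\OO_\HH$ is nuclear, the quotient map $\TT_\HH\to\OO_\HH$ has a completely positive section by the Choi--Effros theorem. So the kernel of $\TT_\HH\otimes C(G)\to\OO_\HH\otimes C(G)$ is $\K(\F)\otimes C(G)$. If $\delta(x)$ lies in this kernel, then so does $x\otimes1=U_\F^*\delta(x)U_\F$, and $x$ is compact. Thus the action on $\OO_\HH$ is reduced.

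For $x\in B(H_b,H_a)\subset B(H^{\otimes b},H^{\otimes a})$ put $\Phi_{a,b}(x)=\sum_{\alpha,\beta}x_{\alpha\beta}S_\alpha S_\beta^*$. By Theorem~\ref{thm:nuclear} these elements span a dense subspace of $\TT_\HH$. We have
$$
E(\Phi_{a,b}(x))=\Phi_{a,b}\big((\iota\otimes h)(U_a(x\otimes1)U_b^*)\big),
$$
and the argument on the right intertwines $U_b$ and $U_a$. It is therefore zero for $a\ne b$ and a multiple of $f_a$ for $a=b$. Since $1-\Phi_a(f_a)$ has finite rank, we get $E(\OO_\HH)=\C1$.

If $\pi$ is equivariant and $\pi(x)=0$, then $\pi(E(x^*x))=0$. For $\pi\ne0$ the scalar $E(x^*x)$ must vanish, so $x=0$.
\end{proof}

\begin{corollary}\label{cor:orbit}
Assume in addition that there is a unit vector $\xi\in H$ such that $Q\xi=r\xi$ and $\xi^{\otimes n}\in H_n$ for all $n$. Choose the basis so that $\xi_1=\xi$. Then $s_j\mapsto u_{1j}$ defines an equivariant isomorphism
$$
\OO_\HH\cong C^*(u_{11},\dots,u_{1m})\subset C(G).
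$$
\end{corollary}

\begin{proof}
We may assume that the basis diagonalizes $Q$. Applying~\eqref{eq:balanced} to $\xi^{\otimes n}$ we get
\begin{equation}\label{eq:defect}
\sum_{i=2}^mQ_i\|S_i\xi^{\otimes n}\|^2=r_n-r\xrightarrow[n\to\infty]{}0.
\end{equation}
The closed span of the vectors $\xi^{\otimes n}$ is invariant under $S_1$ and under all the $S_i^*$. On this space $S_1$ is the unilateral shift, and by~\eqref{eq:defect} the restrictions of $S_2,\dots,S_m$ to it are compact. So compression gives a $*$-homomorphism $\OO_\HH\to C(\T)$. Evaluating at $1\in\T$ we obtain a character $\chi$ with $\chi(s_i)=\delta_{i1}$. The $*$-homomorphism $(\chi\otimes\iota)\delta\colon\OO_\HH\to C(G)$ is equivariant and maps $s_j$ to $u_{1j}$. It is injective by Theorem~\ref{thm:ergodic}.
\end{proof}

\begin{example}\label{ex:Cartan}
Suppose that $Q\xi=\|Q\|\xi$ and $\xi^{\otimes n}\in H_n$ for all $n$. Then
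$$
\|Q\|^n\le d_n\le\|Q\|^n\dim H_n.
$$
So $Q\xi=r\xi$ whenever $\dim H_n$ grows subexponentially.

This applies to the Cartan system $(V_{n\lambda})_n$ of the $q$-deformation $G_q$ of a simply connected semisimple compact Lie group, for every $q>0$ and every dominant integral weight $\lambda\ne0$. Indeed, $\dim V_{n\lambda}$ is a nonconstant polynomial in $n$, and the norm of $Q$ is attained on a highest or a lowest weight vector $\xi$. Therefore $\OO_\HH$ is the subalgebra of $C(G_q)$ generated by the row of matrix coefficients of $V_\lambda$ corresponding to $\xi$. For $q=1$ this is the algebra of continuous functions on the orbit of~$\xi$. By Theorem~\ref{thm:nuclear}, its gauge-invariant part is the limit of the algebras $B(V_{n\lambda})$. Results of this form were obtained in~\cite{BGN} under the conjecture mentioned in the introduction.
\end{example}

\begin{remark}\label{rem:K}
For the spin one representation of $SU(2)$ we get $\OO_\HH\cong C(SO(3))$. The group $K_0(\TT_\HH)$ maps onto $K^0(SO(3))\cong\Z\oplus\Z/2\Z$, so $\TT_\HH$ is not $KK$-equivalent to $\C$.
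\end{remark}

\bigskip

\section{Spectral gap and growth of dimensions}\label{sec:growth}

By Theorem~\ref{thm:Arveson}(i) there is a smallest integer $\ell\ge2$ such that $I$ is generated in degrees at most~$\ell$. For an interval $J\subset[1,N]$, denote by $f_J$ the projection $f_{|J|}$ acting on the factors of~$H^{\otimes N}$ labeled by $J$. For $N\ge\ell$, the space $H_N$ is the kernel of the Hamiltonian
$$
\mathfrak h_N=\sum_{i=1}^{N-\ell+1}(1-f_{[i,i+\ell-1]}).
$$
We say that $\HH$ is \emph{gapped} if there is $\gamma>0$ such that $\mathfrak h_N\ge\gamma(1-f_N)$ for all $N\ge\ell$.

It is known that gaps are governed by the angles between overlapping ground spaces~\cite{FNW,Na,KL}. Corollary~\ref{cor:angle} turns this into a criterion involving only dimensions.

\begin{theorem}\label{thm:gap}
For a $G$-irreducible subproduct system the following conditions are equivalent:
\begin{enumerate}
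\item[(1)] $d_n=O(r^n)$;
\item[(2)] $b(r_b-r)<1/(8d)$ for some $b\ge1$;
\item[(3)] $\HH$ is gapped;
\item[(4)] $r_n-r$ converges to zero exponentially fast.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $d_n/r^n=\prod_{k<n}(r_k/r)$, condition (1) means that $\sum_n(r_n-r)<\infty$. This gives $(4)\Rightarrow(1)\Rightarrow(2)$.

$(2)\Rightarrow(3)$. Put $\theta=(2bd(r_b-r))^{1/2}<1/2$. We claim that
\begin{equation}\label{eq:blocks}
\|f_{[1,a+c]}f_{[a+1,N]}-f_N\|\le\theta\qquad\text{whenever}\quad1\le a\le2b,\ \ c\ge b,\ \ N\ge a+c.
\end{equation}
The projections $e_j=f_{[j+1,N]}-f_{[j,N]}$, $1\le j\le a$, are mutually orthogonal, and the operator in~\eqref{eq:blocks} equals $\sum_jf_{[1,a+c]}e_j$. By~\eqref{eq:angle}, the square of its norm is at most
$$
\sum_{j=1}^a\|f_{[1,a+c]}e_j\|^2\le\sum_{j=1}^a\|f_{[j,a+c]}e_j\|^2\le\sum_{j=1}^ad(r_{a+c-j}-r)\le\theta^2.
$$

We now follow~\cite[Section~6]{FNW}. For $N\ge2b$, divide $[1,N]$ into consecutive intervals $J_1,\dots,J_s$, $s\ge2$, of lengths between $b$ and $2b$. Put $g_i=1-f_{J_i\cup J_{i+1}}$ and $g=\sum_{i<s}g_i$. By Theorem~\ref{thm:Arveson}(i) we have $\ell\le b+1$. So every interval of length $\ell$ lies in some $J_i\cup J_{i+1}$, and $\ker g=H_N$.

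Any two projections $p,p'$ with $\|pp'-p\wedge p'\|\le\theta$ satisfy
$$
(1-p)(1-p')+(1-p')(1-p)\ge-\theta(2-p-p'),
$$
see~\cite[Lemma~6.3]{FNW}. By~\eqref{eq:blocks} this applies to $1-g_i$ and $1-g_{i+1}$. For $|i-j|\ge2$ the projections $g_i$ and $g_j$ commute. It follows that $g^2\ge(1-2\theta)g$, that is, $g\ge(1-2\theta)(1-f_N)$.

The lengths of the intervals $J_i\cup J_{i+1}$ lie between $\ell$ and $4b$. So there is a constant $C$, independent of $N$ and $i$, such that $g_i$ is at most $C$ times the sum of the terms of $\mathfrak h_N$ supported in $J_i\cup J_{i+1}$. Then $g\le2C\mathfrak h_N$. This proves~(3), since only finitely many $N$ have been left out.

$(3)\Rightarrow(4)$. Let $N=n+1$ and let $\eta\in H\otimes H_n$ be a unit vector orthogonal to $H_N$. The vectors $\eta_j=f_{[1,j]}\eta$ are also orthogonal to $H_N$, and their norms do not increase with $j$. Assume $1\le j\le N-\ell+1$. The terms of $\mathfrak h_N$ supported in $[1,j]$ or in $[j+1,N]$ annihilate $\eta_j$. There are at most $\ell-1$ other terms, and each is dominated by $1-f_{[1,j+\ell-1]}$. Hence
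$$
\gamma\|\eta_j\|^2\le(\mathfrak h_N\eta_j,\eta_j)\le(\ell-1)\big(\|\eta_j\|^2-\|\eta_{j+\ell-1}\|^2\big).
$$
Iterating, we get $\|\eta_{k+1}\|^2\le C\kappa^k$ for $0\le k\le n$, with $C$ and $\kappa<1$ independent of $n$ and $\eta$. This bounds the middle term of~\eqref{eq:angle} by $C\kappa^k$, so $r_k-r_n\le dC\kappa^k$. It remains to let $n\to\infty$.
\end{proof}

In particular, being gapped is preserved by the changes of fiber functor in Example~\ref{ex:basic}. By the quantum Weyl dimension formula, a system obtained from a Cartan system of $G_q$ by any unitary fiber functor is gapped if and only if $q\ne1$.

\smallskip

For a gapless system Theorem~\ref{thm:gap} gives $r_n-r\ge1/(8dn)$ for all $n\ge1$. Our last goal is an upper bound of the same order.

\begin{theorem}\label{thm:growth}
Let $\HH$ be a highest weight system whose highest weight vector $\xi$ satisfies $Q\xi=r\xi$. Then $r_n-r=O(1/n)$. Consequently, $d_n=O(r^nn^\nu)$ for some $\nu\ge0$, and $\|[S_i^*,R_j]|_{H_n}\|=O(1/n)$.
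\end{theorem}

We need some preparation. Add a scalar to the operator $D$ of Proposition~\ref{prop:hw} so that $D\xi=0$. Choose the basis so that $\xi_1=\xi$ and $D\xi_i=w_i\xi_i$, where $w_i>0$ for $i\ge2$. Let $A$ be the quotient of the tensor algebra by $I$, and give its degree $n$ component the norm of $H_n$. By~\eqref{eq:defect}, which uses only that $Q\xi=r\xi$ and $\xi^{\otimes n}\in H_n$, and by linearity, we have
\begin{equation}\label{eq:small}
\lim_{n\to\infty}\|\xi_i\xi^n\|=0\qquad(2\le i\le m).
\end{equation}

Define the weight of a monomial as the sum of the numbers $w_i$ over its letters. Since $H_n$ is invariant under $(e^{itD})^{\otimes n}$, the algebra $A$ is also graded by weight, $A=\bigoplus_wA^w$. Only finitely many weights lie below any given bound. We view the bimodules over $A^0=\C[\xi]$ as $\C[s,t]$-modules, with $s$ and~$t$ acting by left and right multiplication by $\xi$. Let us call such a module \emph{stable} if it is annihilated by a product of linear forms $t-zs$ with $|z|\le1$.

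\begin{lemma}\label{lem:stable}
Every $A^w$ is stable.
\end{lemma}

\begin{proof}
Stability passes to quotients, finite sums and extensions. It also passes to tensor products over $\C[\xi]$. Indeed, a stable module has a finite filtration whose subquotients are annihilated by single forms $t-zs$. If $t-zs$ annihilates $X$ and $t-z's$ annihilates $X'$, then $t-zz's$ annihilates $X\otimes_{\C[\xi]}X'$.

We argue by induction on $w$, the case $w=0$ being clear. For $w>0$, let $Y$ be the sum of the products $A^{w'}A^{w''}$ with $w',w''>0$ and $w'+w''=w$. It is stable by the inductive hypothesis, so it suffices to treat $X=A^w/Y$. Every monomial of weight $w$ with at least two letters different from $\xi$ lies in $Y$. So $X$ is a graded $\C[s,t]$-module generated by the finitely many $\xi_i$ with $w_i=w$. Its support is an algebraic cone in $\C^2$.

If this cone lies in $\{|t|\le|s|\}$, then it is contained in a finite union of lines $t=zs$ with $|z|\le1$, and $X$ is stable by the Nullstellensatz.

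Otherwise the cone contains a point $(z,1)$ with $|z|<1$. By Nakayama's lemma there is then a nonzero linear functional $\omega$ on $X$ such that $\omega(\xi x)=z\omega(x)$ and $\omega(x\xi)=\omega(x)$. Extend it by zero on the other weights and pull it back to the tensor algebra. The resulting functional vanishes on~$I$. It satisfies
$$
\omega(\xi^j\xi_i\xi^k)=z^j\omega(\xi_i)\qquad(w_i=w),
$$
and it is zero on all other monomials. As $|z|<1$, the norms of its restrictions to the spaces $H^{\otimes(n+1)}$ are bounded by a constant $C$. For some $i\ge2$ we have $\omega(\xi_i)\ne0$, and then
$$
|\omega(\xi_i)|=|\omega(\xi_i\xi^n)|\le C\|\xi_i\xi^n\|\qquad\text{for all }n.
$$
This contradicts~\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Fix $i\ge2$. By Lemma~\ref{lem:stable}, the element $\xi_i\in A$ is annihilated by a product $\prod_{l=1}^L(t-z_ls)$ with $|z_l|\le1$. For $n\ge L$ put $k=\lfloor n/L\rfloor$ and consider the polynomials
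$$
F_l(u)=1-\frac1k\sum_{j=1}^k(z_lu)^j,\qquad F(u)=\prod_{l=1}^LF_l(u)=1+\sum_{j=1}^nc_ju^j.
$$
The form $t^kF_l(s/t)$ vanishes for $t=z_ls$. Hence $t^nF(s/t)$ is divisible by $\prod_l(t-z_ls)$ and annihilates~$\xi_i$. In other words,
$$
\xi_i\xi^n=-\sum_{j=1}^nc_j\,\xi^j\xi_i\xi^{n-j}\qquad\text{in }A.
$$
The monomials on the right are orthonormal in $H^{\otimes(n+1)}$, so $\|\xi_i\xi^n\|\le\|F-1\|_{L^2(\T)}$. On the unit circle we have $\|F_l\|_\infty\le2$ and $\|F_l-1\|_2\le k^{-1/2}$. Writing $F-1=\sum_lF_1\cdots F_{l-1}(F_l-1)$ we obtain
$$
\|\xi_i\xi^n\|\le2^Lk^{-1/2}.
$$
By linearity, $\|f_{n+1}(\zeta\otimes\xi^{\otimes n})\|^2=O(1/n)$ for every $\zeta\in H$ orthogonal to $\xi$. Now~\eqref{eq:defect} gives $r_n-r=O(1/n)$. The remaining statements follow from $d_n/r^n=\prod_{j<n}(r_j/r)$ and Theorem~\ref{thm:Arveson}(ii).
\end{proof}

By Example~\ref{ex:Cartan}, the theorem applies to every system defined by $D=-\log Q$ for which $\dim H_n$ grows subexponentially. In the Kac case it gives the following dichotomy.

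\begin{corollary}\label{cor:Kac}
Let $\HH$ be a highest weight system for a compact quantum group of Kac type. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] $r>1$ and $\dim H_n\ge r^n$ for all $n$;
\item[(ii)] $\dim H_n=O(n^\nu)$ for some $\nu\ge0$.
\end{enumerate}
In the second case $\|[S_i^*,R_j]|_{H_n}\|=O(1/n)$, and the commutators $[S_i^*,R_j]$ belong to the Schatten $p$-class for all $p>\nu+1$.
\end{corollary}

\begin{proof}
Here $Q=1$ and $\dim H_n=d_n\ge r^n$. If $r=1$, then $Q\xi=r\xi$ and Theorem~\ref{thm:growth} applies. The Schatten estimate follows from $\sum_{n\ge1}n^{\nu-p}<\infty$.
\end{proof}

\bigskip

\end{document}
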